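\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,epigraph,hyperref}
\usepackage[breakable]{tcolorbox}
\newtcolorbox[auto counter,number within=section]{resultbox}[1]
  {breakable,colback=orange!5,colframe=orange!75!yellow,title=Box~\thetcbcounter: #1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eH}{\varepsilon_H}
\newcommand{\eA}{\varepsilon_A}
\newcommand{\eB}{\varepsilon_B}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\emph{#1}}\ }

\title{Optimal error of composable Oblivious Transfer\\ in relativistic quantum cryptography}
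\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Composable \emph{Oblivious Transfer} cannot be built from communication alone, even with quantum messages and relativistic constraints. Laneve and del Rio~\cite{LdR} showed that every attempt has error at least $1/12$, and at least $(1-2^{-s})/6$ for $s$-bit strings. We ask what the smallest error actually is. We (1) show that, for every finite primitive in which only one party receives an output, the errors achievable with computational security are described by a linear program: the impossibility half is unconditional, and the matching protocol assumes the hardness of learning with errors. We then (2) solve this program, obtaining the optimal constants $(1-2^{-s})/5$ for 1-out-of-2 transfer and $1/18$ for Rabin's transfer, (3) find the exact trade-off for unconditional security with classical messages, where a relativistic protocol attains the optimum $1/8$ for bits, (4) deduce that the optimal error for long strings tends to $1/5$ for classical and quantum protocols alike, and (5) prove that unconditionally secure quantum protocols for bits have error at least $1/(7+2\sqrt2)>1/10$, and that their optimal error is exactly $1/4$ if they must be perfectly correct.
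\end{abstract}

\setlength{\epigraphwidth}{4in}
\epigraph{Est modus in rebus, sunt certi denique fines.\\[2mm]
\emph{(There is a measure in things; there are, after all, fixed limits.)}}{Horace, \emph{Satires} I.1}

\paragraph{Note:} Quantum formalism is needed only in Appendices~\ref{apx:tools} and~\ref{apx:quantum}. The only fact from relativity that we use is that signals stay within light cones.

\section{Introduction}

A protocol is \emph{composably secure} with error $\varepsilon$ if it can replace an ideal resource in any context while changing the probability of any observable event by at most $\varepsilon$~\cite{MR}. Many two-party resources cannot be constructed with small error. Each of them then has a threshold, the least error that two distrusting agents can reach. This paper computes such thresholds.

\paragraph{Oblivious transfer.} In 1-out-of-2 oblivious transfer (OT), Bob reads one of Alice's two messages. He learns nothing about the other, and she does not learn which one he read. In Rabin's version, a single message is erased with some probability, and only Bob knows whether this happened. OT is complete for two-party computation~\cite{Kilian}.

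\paragraph{Known impossibility results.} The standard way to rule out a composable protocol is to let a dishonest party run a simulator. This idea is due to Canetti and Fischlin~\cite{CF} and to Canetti, Kushilevitz and Lindell~\cite{CKL}. Prabhakaran and Rosulek~\cite{PR} turned it into a criterion for constructibility with negligible error, called splittability; see also~\cite{BK}. For stand-alone quantum protocols, Lo~\cite{Lo} excluded perfect OT, and Chailloux, Gutoski and Sikora~\cite{CGS} showed that in every perfectly correct protocol one party can cheat with probability at least $2/3$. H\"anggi and Winkler~\cite{HW24,HW26} gave constant lower bounds on the stand-alone simulation error, for instance $0.02$ for Rabin's transfer.

\paragraph{Known constructive results.} Under computational assumptions, every efficient functionality has a stand-alone secure protocol~\cite{GMW}, also against quantum adversaries~\cite{HSS}. Without assumptions, weak forms of OT can be obtained by choosing at random among insecure protocols. This was done classically by Damg{\aa}rd, Kilian and Salvail~\cite{DKS}, and with quantum weak coin flipping in~\cite{CGS}.

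\paragraph{Taking special relativity into account.} Relativity gives perfect stand-alone coin flipping~\cite{Kent}, but Vilasini, Portmann and del Rio~\cite{VPR} showed that it does not give a composable one. Laneve and del Rio~\cite{LdR} extended their argument to OT. Their bounds, listed in Table~\ref{tab}, are the best we know of for composable OT. They come without matching protocols.

\paragraph{Contributions of this paper.} We reduce the computational threshold of any finite one-sided primitive to a linear program, which can be seen as a quantitative form of splittability (Section~\ref{sec:lp}). Solving it raises every OT bound of~\cite{LdR}, under the same hypotheses, to a constant that is optimal under a standard assumption (Section~\ref{sec:optimal}). We then turn to unconditional security. For classical messages we determine the whole trade-off (Section~\ref{sec:classical}). For quantum messages we determine the threshold for long strings and for perfectly correct bit OT; in the remaining cases we obtain only bounds (Section~\ref{sec:quantum}). Full proofs are in Appendix~\ref{apx:proofs}.

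\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\toprule
 & Lower bound & Computational & \multicolumn{2}{c}{Unconditional security}\\
Primitive & of~\cite{LdR} & security & quantum & classical\\
\midrule
bit OT & $\frac1{12}$ & $\frac1{10}$ & $\big[\frac1{7+2\sqrt2},\frac18\big]$ & $\frac18$\\
bit OT, no honest error & & $\frac16$ & $\frac14$ & $\frac14$\\
$s$-bit OT & $\frac\kappa6$ & $\frac\kappa5$ & $\big[\frac\kappa5,\frac{\kappa}{2\kappa+3}\big]$ & $\frac{\kappa}{2\kappa+3}$\\
$s$-bit OT, $s\to\infty$ & $\frac16$ & $\frac15$ & $\frac15$ & $\frac15$\\
Rabin bit OT, $p=\frac12$ & $\frac1{24}$ & $\frac1{18}$ & $\ge\frac1{18}$ & $\ge\frac1{18}$\\
\bottomrule
\end{tabular}
\caption{Thresholds for relativistic protocols, with $\kappa=1-2^{-s}$. In the last three columns, a single value is exact. Only the upper bounds in the computational column rely on an assumption.}
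\label{tab}
\end{table}

\section{Overview of the framework}

We work in Abstract Cryptography~\cite{MR} with causal boxes~\cite{CB}, following~\cite{VPR,LdR}.

\paragraph{Resources in spacetime.} A system has finitely many ports, each at a fixed point of Minkowski space. An output can depend only on inputs in its causal past. Unless stated otherwise, systems are finite quantum circuits with gates at spacetime points and wires along causal curves. Finitely many points always have a common past and a common future. A distinguisher can therefore coordinate its agents beforehand and collect their registers afterwards.

Ideal resources are classical, so they measure their inputs. A missing or malformed message is replaced by a fixed default value.\footnote{One may prefer ideal resources that stay silent when an input is missing. Our lower bounds cover that convention too: letting Bob replace silence by the ideal output for Alice's default input gives a construction in our convention, with no larger errors.} As in the constructions of~\cite{LdR}, the ports of an ideal resource that face a simulator may be placed anywhere compatible with causality. Our lower bounds hold for every placement.

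\paragraph{Cryptographic security.} We write $R\approx_\varepsilon S$ if $|\Prob(D[R]=1)-\Prob(D[S]=1)|\le\varepsilon$ for every distinguisher $D$ in the class considered. A primitive is a triple $(W,W_A,W_B)$ of resources, for honest parties, dishonest Alice and dishonest Bob.

\begin{definition}[Construction from communication]
A protocol $(\Pi_A,\Pi_B)$ constructs $(W,W_A,W_B)$ with errors $(\eH,\eA,\eB)$ if there are simulators $\sigma_A,\sigma_B$ such that
\begin{equation}\label{eq:sec}
\Pi_A\Pi_B\approx_{\eH}W,\qquad \Pi_B\approx_{\eA}\sigma_AW_A,\qquad \Pi_A\approx_{\eB}W_B\sigma_B .
\end{equation}
The \emph{threshold} is the infimum of $\max\{\eH,\eA,\eB\}$ over all protocols.
\end{definition}

\noindent An $\varepsilon$-construction in the sense of~\cite{LdR} is the case $\eH=\eA=\eB=\varepsilon$. For \emph{unconditional} security all distinguishers are allowed. For \emph{computational} security, protocols, simulators and distinguishers have size polynomial in a parameter $k$, and each advantage may exceed the stated error by a negligible function of $k$.

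\paragraph{Stand-alone secure computation.} One of our protocols uses the following assumption. No lower bound depends on it.

\begin{assumption}\label{ass}
Every efficient randomized two-party functionality has an efficient classical protocol that is correct and stand-alone secure with abort. That is, for every efficient quantum adversary corrupting one party, there is an efficient ideal adversary that interacts only with a trusted party computing the functionality, such that the two executions look the same, up to negligible advantage, to every efficient environment that supplies the inputs at the start and receives the outputs at the end.
\end{assumption}

\noindent Hallgren, Smith and Song~\cite{HSS} prove this from the quantum hardness of learning with errors. Against classical distinguishers, the classical version~\cite{GMW} is enough.

\section{Results}

\subsection{Definitions of Oblivious Transfer}

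\begin{definition}[One-sided primitive]
Let $W(z|x,y)$ be a conditional distribution with rational entries on finite sets $\mathcal X,\mathcal Y,\mathcal Z$. The resource $W$ takes $x$ from Alice and $y$ from Bob. In the causal future of both inputs it gives Bob a sample $z$ of $W(\cdot|x,y)$. Alice receives nothing. The resources $W_A$ and $W_B$ behave in the same way.
\end{definition}

\begin{definition}[Oblivious Transfer]
In \emph{1-out-of-2 transfer} $\mathcal{OT}^s$, Alice inputs a pair $a=(a_0,a_1)$ of $s$-bit strings, Bob inputs a bit $b$, and $z=a_b$. In \emph{Rabin transfer} $\mathcal{OT}^{p,s}$, with $0<p<1$, Alice inputs an $s$-bit string $x$ and Bob has no input. He receives $x$ with probability $p$, and $\bot$ otherwise.
\end{definition}

\noindent Throughout, $\kappa=1-2^{-s}$ is the probability that a blind guess of a uniform string fails. Randomized OT and $\mathcal{OT}^s$ construct each other perfectly by simple classical protocols~\cite{LdR}, so all our statements about $\mathcal{OT}^s$ also hold for randomized OT.

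\subsection{The optimal error as a linear program}\label{sec:lp}

The programs $\Pi_A$ and $\sigma_B$ both play Alice's role on the channel, while $\Pi_B$ and $\sigma_A$ both play Bob's. There are thus four ways to connect them, and a table records the outcome of each. We write $x'$ for the input that $\sigma_A$ gives to the ideal resource, $y'$ for the query of $\sigma_B$, and $z'$ for the answer it receives.

\begin{definition}[Table]\label{def:table}
A table for $W$ consists of four conditional distributions:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc}
 & $\Pi_B$ & $\sigma_A$\\ \hline
$\Pi_A$ & $R(z|x,y)$ & $E(x'|x)$\\
$\sigma_B$ & $Q(y',z|y,z')$ & $S(y',x'|z')$
\end{tabular}
\end{center}
The marginals $Q(y'|y)$ and $S(y')$ must not depend on $z'$. Attaching $W$ on the right or on the left gives
\begin{align*}
EW(z|x,y)&=\sum_{x'}E(x'|x)W(z|x',y), & WQ(z|x,y)&=\sum_{y',z'}W(z'|x,y')Q(y',z|y,z'),\\
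SW(y',z|y,z')&=\sum_{x'}S(y',x'|z')W(z|x',y), & WS(x'|x)&=\sum_{y',z'}W(z'|x,y')S(y',x'|z').
\end{align*}
Let $d$ be the total variation distance, maximized over the inputs $x,y$ and, where $z'$ is an input, over all answer rules $z'=f(y')$. The table has errors $(\eH,\eA,\eB)$ if
\begin{equation}\label{eq:table}
d(R,W)\le\eH,\qquad d(R,EW),\ d(Q,SW)\le\eA,\qquad d(R,WQ),\ d(E,WS)\le\eB .
\end{equation}
We denote by $\mathcal P(W)$ the set of triples for which such a table exists.
\end{definition}

\noindent These conditions amount to finitely many linear inequalities in the entries and the errors. Hence $\mathcal P(W)$ is a closed polyhedron, and minimizing the largest error is a linear program.

\begin{resultbox}{Tables characterize the achievable errors}
\begin{theorem}\label{thm:lp}
Let $W$ be a one-sided primitive.
\begin{enumerate}[label=(\alph*)]
\item The errors of every construction of $W$ from communication lie in $\mathcal P(W)$. This holds for classical, quantum and general non-signalling systems, relativistic or not. The distinguishers only need to run one of $\Pi_A,\Pi_B,\sigma_A,\sigma_B$, once.
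\item Under Assumption~\ref{ass}, every triple in $\mathcal P(W)$ is achieved with computational security by a classical non-relativistic protocol (Definition~\ref{def:prot1}).
\end{enumerate}
\end{theorem}
\end{resultbox}

\noindent For part (b), the parties evaluate the table itself with a stand-alone secure protocol. A simulator follows that protocol faithfully but uses a special input $\star$, which selects its own row or column. This is in the spirit of the trapdoor technique of~\cite{FLS}. The random labels below, familiar from garbled circuits~\cite{Yao}, let $\sigma_B$ choose $z'$ after seeing $y'$.

\begin{definition}[Protocol $\Pi^T$ for a table $T$]\label{def:prot1}
Alice is given $x$ and Bob is given $y$.
\begin{enumerate}[label=(\arabic*)]
\item Bob draws distinct, uniformly random $k$-bit labels $\ell(o,j)$ for all $o\in\mathcal X\sqcup\mathcal Z$ and $j\in\mathcal Z$.
\item They run a stand-alone secure protocol for the following functionality $G$, on their given inputs. Alice submits an element of $\mathcal X\cup\{\star\}$. Bob submits an element of $\mathcal Y\cup\{\star\}$ and the labels. The pairs $(x,y)$, $(x,\star)$, $(\star,y)$, $(\star,\star)$ select $R$, $E$, $Q$, $S$ respectively. If Alice submitted $\star$, then $G$ first samples $y'$. For each $z'\in\mathcal Z$ it samples the remaining output ($z$ or $x'$) of the selected distribution, and calls it $o_{z'}$. It draws a uniform permutation $\pi$ of $\mathcal Z$. Alice receives $y'$, if there is one, and the list $\big(\ell(o_{z'},\pi(z'))\big)_{z'\in\mathcal Z}$. Bob receives nothing.
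\item Alice sends the first label in her list, if she has a list. If Bob receives some $\ell(z,j)$ with $z\in\mathcal Z$, he outputs $z$. Otherwise he samples from $W(\cdot|x_0,y)$, where $x_0$ is the default input. He ignores any abort in step~(2).
\end{enumerate}
\end{definition}

\subsection{Optimal impossibility bounds for Oblivious Transfer}\label{sec:optimal}

We now solve the linear program for the two versions of OT.

\begin{resultbox}{Exact thresholds}
\begin{theorem}[1-out-of-2 transfer]\label{thm:ot}
A non-negative triple lies in $\mathcal P(\mathcal{OT}^s)$ if and only if
\begin{equation}\label{eq:ot}
2\eH+2\eA+\eB\ge\kappa\qquad\text{and}\qquad \eH+\kappa\eA+\eB\ge\kappa/2 .
\end{equation}
Hence no protocol covered by Theorem~\ref{thm:lp}(a) $\varepsilon$-constructs $\mathcal{OT}^s$ with $\varepsilon<\kappa/5$. Under Assumption~\ref{ass}, the value $\kappa/5$ is attained with computational security.
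\end{theorem}

\begin{theorem}[Rabin transfer]\label{thm:rabin}
Let $m=\min\{p,1-p\}$. No such protocol $\varepsilon$-constructs $\mathcal{OT}^{p,s}$ with
\[ \varepsilon<\frac{\kappa\,p(1-p)}{2+\kappa m}. \]
Under Assumption~\ref{ass}, this value is attained with computational security.
\end{theorem}
\end{resultbox}

\noindent The corresponding bounds in~\cite{LdR} are $\kappa/6$ and $\kappa p(1-p)/3$. They are obtained by chaining the three relations in~\eqref{eq:sec} and applying one test to the two ends of the chain. The intermediate systems allow better tests. For example, $\Pi_A\sigma_A$ exposes both extracted strings, so a distinguisher can check the two at once.

\subsection{Unconditional security with classical messages}\label{sec:classical}

Against unbounded distinguishers the threshold is larger, and an elementary relativistic protocol attains it.

\begin{resultbox}{The classical relativistic trade-off}
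\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every unconditionally secure construction of $\mathcal{OT}^s$ with classical messages satisfies
\begin{equation}\label{eq:cl}
2\eH+2\kappa\eA+\eB\ge\kappa .
\end{equation}
\item The protocol $\Pi^{t,r}$ (Definition~\ref{def:prot2}) has errors
\[ \eH=(1-t)r\kappa/2,\qquad \eA=t/2,\qquad \eB=(1-t)(1-r)\kappa \]
against all distinguishers, including quantum ones. These triples are dense among the non-negative triples with equality in~\eqref{eq:cl}.
\end{enumerate}
The threshold is therefore $\kappa/(2\kappa+3)$, attained at $t=2\kappa/(2\kappa+3)$ and $r=2/3$.
\end{theorem}
\end{resultbox}

\begin{definition}[Protocol $\Pi^{t,r}$]\label{def:prot2}
Let $t,r\in[0,1]$, and let $M$ be a positive integer with $tM$ an integer. Both parties receive their inputs first.
\begin{enumerate}[label=(\arabic*)]
\item At two spacelike separated points, Alice hands Bob a uniform $u\in\mathbb Z_M$ and Bob hands Alice a uniform $v\in\mathbb Z_M$. They enter \emph{ask mode} if $(u+v \bmod M)<tM$, and \emph{tell mode} otherwise.
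\item In ask mode, Bob sends $b$, Alice replies with $a_b$, and Bob outputs the reply.
\item In tell mode, Alice sends the pair $(a_0,a_1)$, except that with probability $r$ she first overwrites a uniformly chosen coordinate with a uniform string. Bob outputs coordinate $b$.
\end{enumerate}
\end{definition}

\noindent Step (1) is Kent's coin flip~\cite{Kent}, and the mixing of trivial protocols follows~\cite{DKS,CGS}. The coin is not composable~\cite{VPR}, but this does no harm, because our simulators never need to steer it.

\subsection{Unconditional security with quantum messages}\label{sec:quantum}

Theorems~\ref{thm:ot} and~\ref{thm:classical}(b) already enclose the quantum threshold in a small interval. For bits, distinguishers that act in superposition give more.

\begin{resultbox}{Relativistic quantum protocols}
\begin{corollary}[Strings]\label{cor:strings}
The unconditional threshold of $\mathcal{OT}^s$ for relativistic quantum protocols lies between $\kappa/5$ and $\kappa/(2\kappa+3)$. These differ by less than $2^{-s}/12$, and both tend to $1/5$.
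\end{corollary}
\begin{proof}
With $N=2^s$, the two bounds are $\frac{N-1}{5N}$ and $\frac{N-1}{5N-2}$. Their difference is at most $\frac{2}{25N}$.
\end{proof}

\begin{theorem}[Bits]\label{thm:quantum}
Every unconditionally secure relativistic quantum construction of $\mathcal{OT}^1$ satisfies
\begin{align}
8\eH+(3+2\sqrt2)(\eA+\eB)&\ge2,\label{eq:q1}\\
2\sqrt{\eH}+\eA+\eB&\ge1/2.\label{eq:q2}
\end{align}
Thus the threshold is at least $1/(7+2\sqrt2)>0.1017$. Among protocols with $\eH=0$ it is exactly $1/4$, attained by $\Pi^{1/2,0}$.
\end{theorem}
\end{resultbox}

\noindent If $\eA=0$ or $\eB=0$, one of the inequalities~\eqref{eq:ot} coincides with~\eqref{eq:cl}. If $\eH=0$ and $s=1$, so does~\eqref{eq:q2}. Quantum messages therefore give no advantage for bit OT as soon as one of the three conditions must hold perfectly.

The attacks behind~\eqref{eq:q2} do not use the simulators, so they also apply to stand-alone security.

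\begin{corollary}\label{cor:xor}
Consider a perfectly correct quantum protocol for bit OT with uniform inputs. Let $P_A$ be the best probability with which a dishonest Alice guesses $b$, and $P_B$ the best probability with which a dishonest Bob guesses $a_0\oplus a_1$. Then $P_A+P_B\ge3/2$. The protocols $\Pi^{t,0}$ attain equality.
\end{corollary}

\noindent For this notion of cheating, studied in~\cite{SCK}, the best lower bound on $\max\{P_A,P_B\}$ that we know of was $2/3$~\cite{CGS}. Corollary~\ref{cor:xor} raises it to $3/4$.

\section{Discussion}

\paragraph{Summary of results.} The impossibility theorem of~\cite{LdR} covers computational as well as unconditional security. At that level of generality, and under Assumption~\ref{ass}, its correct constant is $(1-2^{-s})/5$. For long strings no assumption is needed: the threshold tends to $1/5$ in every setting we considered. For bits, unconditional security is strictly more expensive, with both classical and quantum messages.

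\paragraph{The remaining quantum gap.} We have not determined the unconditional quantum threshold for a fixed string length. For bits it lies between $1/(7+2\sqrt2)$ and $1/8$, and we do not know whether any quantum protocol beats $1/8$. Such a protocol would need all three errors to be non-zero. The unconditional thresholds of Rabin transfer are also open.

\paragraph{Other primitives.} Theorem~\ref{thm:lp} applies as it stands to 1-out-of-$n$ transfer and to noisy channels. When both parties receive an output, one of them can abort after seeing it. A characterization for that case would have to account for the cost of fairness.

\appendix
\section{Proofs of all results}\label{apx:proofs}

\subsection{Quantum information results used in proofs}\label{apx:tools}

We use three standard facts~\cite{Watrous}. Let $\rho_0,\rho_1$ be states with trace distance $D=\frac12\|\rho_0-\rho_1\|_1$ and fidelity $F=\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1$. The best measurement distinguishes them with advantage $D$, and so identifies a uniformly chosen one with probability $(1+D)/2$ (Helstrom). We have $F\ge1-D$ (Fuchs and van de Graaf). For any purifications $\psi_0,\psi_1$, some unitary $U$ on the purifying system gives $\langle\psi_0,U\psi_1\rangle=F$ (Uhlmann).

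\begin{lemma}\label{lem:dom}
Let $u\in\mathcal A\otimes\mathcal B$ and $v\in\mathcal A'\otimes\mathcal B$ have reduced operators $\rho_u,\rho_v$ on $\mathcal B$. Let $\Delta$ be the positive part of $\rho_v-\rho_u$, and let $\delta\in\mathcal D\otimes\mathcal B$ purify $\Delta$. Then there are maps $K:\mathcal A\to\mathcal A'$ and $L:\mathcal D\to\mathcal A'$ with
\[ v=Ku+L\delta,\qquad KK^\dagger+LL^\dagger\le1 . \]
\end{lemma}
\begin{proof}
Write $\rho_u+\Delta=\rho_v+\Delta'$ with $\Delta'\ge0$, and let $\delta'\in\mathcal D'\otimes\mathcal B$ purify $\Delta'$. The vectors $u\oplus\delta$ and $v\oplus\delta'$ purify the same operator. Hence a partial isometry $\mathcal A\oplus\mathcal D\to\mathcal A'\oplus\mathcal D'$ maps the first to the second. Take $(K,L)$ to be its first block row.
\end{proof}

\subsection{The linear program}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(a)]
Let $R,E,Q,S$ be the input-output distributions of $\Pi_A\Pi_B$, $\Pi_A\sigma_A$, $\sigma_B\Pi_B$ and $\sigma_B\sigma_A$. By the causality condition of $W_B$, the port carrying $y'$ precedes the port carrying $z'$. The marginals of $y'$ therefore do not depend on $z'$, and we have a table.

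The first relation in~\eqref{eq:sec} gives $d(R,W)\le\eH$. Attaching $\Pi_A$ or $\sigma_B$ to the left of the second gives $d(R,EW)\le\eA$ and $d(Q,SW)\le\eA$. Attaching $\Pi_B$ or $\sigma_A$ to the right of the third gives $d(R,WQ)\le\eB$ and $d(E,WS)\le\eB$.

Each distance is the largest advantage in a fixed finite family of distinguishers, which run the attached system, supply fixed inputs or a fixed answer rule, and test a fixed event. Only composition and causality were used. In the computational setting the inequalities hold up to negligible terms, and we let $k\to\infty$, using that $\mathcal P(W)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(b)]
Let $T$ have errors $(\eH,\eA,\eB)$. Rounding its entries to $k$ bits changes the errors negligibly, so $G$ is efficient. We place the steps of $\Pi^T$ in timelike order, after the honest inputs. A relativistic distinguisher becomes an ordinary sequential one once its gates are listed in time order. Negligible terms are omitted below.

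\step{Honest protocol.} Bob's output has distribution $R(\cdot|x,y)$, so the error is at most $\eH$.

\step{Simulation against dishonest Alice.} The simulator $\sigma_A$ runs steps (1) and (2) as Bob, with input $\star$. If it then receives $\ell(x',j)$ with $x'\in\mathcal X$, it gives $x'$ to $W_A$. Otherwise it gives $x_0$.

Fix a distinguisher. Its behaviour during step (2) is a stand-alone adversary, and the rest of the experiment is an environment. The real and the simulated system run the same program in step (2), with different inputs. By Assumption~\ref{ass}, we may replace that step in both systems by a trusted $G$ and the \emph{same} ideal adversary.

The input this adversary submits has the same distribution in both systems, jointly with $y$ and the state of the distinguisher. The pairs $(o_{z'},\pi(z'))$ are distinct, so the list she receives consists of distinct uniform strings, independent of $y'$ and of the outcomes. A string outside the list is a label with probability $O(2^{-k})$. Thus, on the basis of $y'$ and of data that are identical in both systems, she either selects an index $z'$ or triggers the default.

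If she submitted $x$ and selects an index, Bob's output follows $R$ in one system and $EW$ in the other. The default gives $W(\cdot|x_0,y)$ in both. If she submitted $\star$, a value $y'$ at which she selects $z'$ contributes
\[ \tfrac12\sum_z\big|Q(y',z|y,z')-SW(y',z|y,z')\big| \]
to the distance. Triggering the default contributes $\frac12|Q(y'|y)-S(y')|$, which is no larger. A random choice contributes an average of these quantities. Summing over $y'$ gives at most $d(Q,SW)$. In all cases the advantage is at most $\eA$.

\step{Simulation against dishonest Bob.} The simulator $\sigma_B$ runs step (2) as Alice, with input $\star$. It then sends $y'$ to $W_B$, receives $z'$, and sends Bob the label with index $z'$.

We replace step (2) by a trusted $G$ as before. The ideal adversary gets no output from $G$, so its input and its decision to abort are distributed identically in both systems. If it aborts, no label is sent in either. Otherwise Bob receives $\ell(o,j)$, where $j$ is uniform and independent of $o$. If he submitted $y$, then $o$ follows $R$ in one system and $WQ$ in the other. If he submitted $\star$, it follows $E$ and $WS$. The advantage is at most $\eB$.
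\end{proof}

\subsection{Exact thresholds}

To \emph{corrupt} a string means to replace it by a uniformly random different string.

\begin{proof}[Proof of Theorem~\ref{thm:ot}]
\leavevmode
\step{Necessity.} Take a table, and let $a$ be uniform. Since $d(W,EW)\le\eH+\eA$, under $E$ we have $\Prob(a'_b\ne a_b)\le\eH+\eA$ for each $b$. Hence $\Prob(a'=a)\ge1-2\eH-2\eA$. Under $WS$, the string $a_{1-b'}$ is uniform and independent of $(b',a')$, so $\Prob(a'=a)\le1-\kappa$. Now $d(E,WS)\le\eB$ gives the first inequality.

Let $b$ be uniform too. Under $SW$ the query $b'$ is independent of $b$. Therefore $\Prob(b'\ne b)\ge\frac12-\eA$ under $Q$. In $WQ$, when $b'\ne b$, the string $a_b$ is uniform and independent of $z$. It follows that
\[ \kappa\big(\tfrac12-\eA\big)\le\Prob_{WQ}(z\ne a_b)\le d(W,WQ)\le\eH+\eB , \]
which is the second inequality.

\step{Sufficiency.} Given a triple satisfying~\eqref{eq:ot}, set
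\[ h=\min\{\eH,\kappa/2\},\qquad g=\min\{\kappa,\,2h+2\eA\},\qquad \eta=\min\{\eA,\,\tfrac12-h/\kappa\}, \]
and define a table as follows.
\begin{itemize}
\item $R$ outputs $a_b$, corrupted with probability $h$.
\item $E$ outputs $a$, except that with probability $g$ a uniformly chosen coordinate is corrupted.
\item $Q$ sets $b'=b$ and $z=z'$ with probability $\frac12+\eta$. Otherwise $b'=1-b$ and $z$ is uniform.
\item $S$ draws $b'$ uniformly, sets $a'_{b'}=z'$, and draws $a'_{1-b'}$ uniformly.
\end{itemize}
Then $EW$ and $WQ$ have the form of $R$, with corruption probabilities $g/2$ and $\kappa(\frac12-\eta)$. Similarly $SW$ is $Q$ with $\eta=0$, and $WS$ is $E$ with $g=\kappa$. The five distances in~\eqref{eq:table} are, in order,
\[ h,\qquad g/2-h,\qquad \eta,\qquad \kappa(\tfrac12-\eta)-h,\qquad \kappa-g . \]
The first is at most $\eH$, and the next two are at most $\eA$. The last two equal $\max\{0,\kappa/2-\kappa\eA-\eH\}$ and $\max\{0,\kappa-2\eH-2\eA\}$, which are at most $\eB$ by~\eqref{eq:ot}.

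For equal errors, \eqref{eq:ot} reads $\varepsilon\ge\kappa/5$ and $\varepsilon\ge\kappa/(4+2\kappa)$. As $\kappa\ge\frac12$, the first implies the second. Theorem~\ref{thm:lp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rabin}]
\leavevmode
\step{Necessity.} Take a table and put $\theta=\eH+\eB$, so that $d(W,WQ)\le\theta$. Let $n(z')$ be the probability that $Q$ outputs a string rather than $\bot$, given $z'$. For $SW$ this probability is $p$, so $|n(z')-p|\le\eA$. For uniform $x$, under $WQ$,
\begin{align*}
\theta&\ge\Prob(z\notin\{x,\bot\})\ge\kappa(1-p)\,n(\bot),\\
p-\theta&\le\Prob(z=x)\le p(p+\eA)+(1-\kappa)(1-p)\,n(\bot).
\end{align*}
The first line gives $\theta\ge\kappa(1-p)(p-\eA)$. Substituting $(1-p)n(\bot)\le\theta/\kappa$ into the second gives $\theta\ge\kappa p(1-p-\eA)$. Together,
\[ \eH+\eB+\kappa m\,\eA\ge\kappa p(1-p). \]

\step{Sufficiency.} Let $\varepsilon=\kappa p(1-p)/(2+\kappa m)$, and note that $\varepsilon\le m$. Define a table as follows.
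\begin{itemize}
\item $R$ outputs $x$, a corruption of $x$, or $\bot$, with probabilities $p-\varepsilon$, $\varepsilon$ and $1-p$.
\item $E$ outputs $x$, corrupted with probability $2\varepsilon/p$.
\item If $z'\ne\bot$, then $Q$ outputs $z'$ with probability $p+m\varepsilon/p$. If $z'=\bot$, it outputs a uniform string with probability $p-m\varepsilon/(1-p)$. Otherwise it outputs $\bot$.
\item $S$ outputs $z'$ if $z'\ne\bot$, and a uniform string otherwise.
\end{itemize}
Clearly $d(R,W)=\varepsilon$ and $d(Q,SW)\le\varepsilon$. Since $\kappa(p(1-p)-m\varepsilon)=2\varepsilon$, both $EW$ and $WQ$ have the form of $R$ with probabilities $p-2\varepsilon$, $2\varepsilon$ and $1-p$. They are at distance $\varepsilon$ from $R$. Finally, $WS$ corrupts $x$ with probability $\kappa(1-p)$, so $d(E,WS)=\kappa m\varepsilon/p\le\varepsilon$. Now apply Theorem~\ref{thm:lp}.
\end{proof}

\subsection{Classical messages}\label{apx:classical}

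Here and in Appendix~\ref{apx:quantum} we use the systems
\[ \mathsf A_0=\Pi_A,\qquad \mathsf A_1=OT_B\,\sigma_B,\qquad \mathsf B_0=\Pi_B,\qquad \mathsf B_1=\sigma_A\,OT_A , \]
with uniform inputs $a$ and $b$. \emph{Run $ij$} connects $\mathsf A_i$ to $\mathsf B_j$. In run $11$ the output is $z=a'_b$, and neither $b$ nor $a_{1-b'}$ reaches a simulator. Hence:
\begin{itemize}
\item[($*$)] In run $11$, the values $b$ and $a_{1-b'}$ are uniform, independent of each other, and jointly independent of $b'$, $a_{b'}$, $a'$ and the messages exchanged.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(a)]
We may assume that the simulators also use classical messages, since measuring the channel leaves the real systems unchanged and cannot increase a distance. Let $\tau$ be the transcript, listed in an order compatible with causality. The two sides share nothing but $\tau$. By the chain rule, the distribution in run $ij$ therefore factorizes as
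\[ P_{ij}(\tau,a,b,z)=A_i(\tau,a)\,B_j(\tau,b,z), \]
where $A_i\ge0$ depends only on $\mathsf A_i$ and $B_j\ge0$ only on $\mathsf B_j$. On the support of $P_{11}$, define
\[ \alpha(\tau,a)=\max\{0,1-A_0/A_1\},\qquad \beta(\tau,b,z)=\max\{0,1-B_0/B_1\}. \]
All expectations below refer to run $11$. The number $\Ex[\alpha]$ is the total variation distance between $P_{11}$ and $P_{01}$. A distinguisher that runs $\mathsf B_1$ and records $\tau$ obtains a sample from one of these, so $\Ex[\alpha]\le\eB$. Likewise $\Ex[\beta]\le\eA$.

Let $J$ be the indicator of the event that $b\ne b'$ and $z\ne a_b$. Since $P_{00}\ge(1-\alpha)(1-\beta)P_{11}$,
\[ \eH\ge P_{00}(z\ne a_b)\ge\Ex\big[(1-\alpha)(1-\beta)J\big]\ge\Ex[J]-\Ex[\alpha J]-\Ex[\beta J]. \]
We evaluate the three terms with ($*$). First, $\Ex[J]=\kappa/2$. Second, $b$ is independent of $(\alpha,b')$, so $\Ex[\alpha J]\le\Ex[\alpha\mathbf 1_{b\ne b'}]=\Ex[\alpha]/2$. Third, $a_{1-b'}$ is independent of $(\beta,b,b',z)$, so $\Ex[\beta J]=\kappa\,\Ex[\beta\mathbf 1_{b\ne b'}]\le\kappa\,\Ex[\beta]$. Thus $\eH\ge\kappa/2-\eB/2-\kappa\eA$.
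\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(b)]
Both simulators play step (1) honestly. By spacelike separation, the dishonest contribution to the coin is independent of the honest one. Ask mode therefore has probability $t$ against every distinguisher. We use the fact that two systems are $\varepsilon$-close if they can be coupled to behave identically outside an event of probability $\varepsilon$.

\step{Honest protocol.} The output is wrong exactly when, in tell mode, Alice overwrites coordinate $b$ with a different string. This has probability $(1-t)r\kappa/2$.

\step{Simulation against dishonest Alice.} In tell mode, $\sigma_A$ forwards the received pair to $OT_A$. In ask mode, it sends a uniform bit $\tilde b$, receives a reply $c$, and inputs $(c,c)$. The two systems agree unless the mode is ask and $\tilde b\ne b$, which has probability $t/2$.

\step{Simulation against dishonest Bob.} In ask mode, $\sigma_B$ forwards Bob's bit to $OT_B$ and returns the answer. In tell mode, it queries a uniform $b'$ and sends the pair with $a_{b'}$ in position $b'$ and a uniform string in the other. This is exactly the message Alice sends when she overwrites. The two systems agree unless the mode is tell, Alice does not overwrite, and the uniform string differs from $a_{1-b'}$. This has probability $(1-t)(1-r)\kappa$.

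\medskip
Every non-negative triple with equality in~\eqref{eq:cl} has this form for $t=2\eA$ and a suitable $r$. The protocol allows every rational $t\in[0,1]$, which gives density.
\end{proof}

\subsection{Quantum messages}\label{apx:quantum}

To \emph{purify} a system means to replace each gate by an isometry at the same spacetime point and to keep all registers. The other party cannot notice this. A distinguisher can run a purified system and later measure all its registers together.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}, inequality~\eqref{eq:q1}]
Purify the four systems of Appendix~\ref{apx:classical}, including the choice of their inputs. Run $ij$ then ends in a unit vector $\psi_{ij}\in\mathcal A_i\otimes\mathcal B_j$. The value $a$ is given by a projective measurement on $\mathcal A_i$, and $(b,z)$ by one on $\mathcal B_j$. Let $\Lambda$ denote the projector onto $z\ne a_b$ in each run, so that $\|\Lambda\psi_{00}\|^2\le\eH$.

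We choose the ideal purifications as follows. In $\mathsf A_1$, the query $b'$ is recorded and answered with a fresh recorded uniform bit, which defines $a_{b'}$. The other bit $a_{1-b'}$ is the value of a qubit that stays untouched in the state $|+\rangle$. In $\mathsf B_1$, the pair $a'$ is recorded, $b$ is the value of an untouched qubit in the state $|+\rangle$, and $z$ is the observable $a'_b$. Let $F_A$ and $F_B$ be the bit flips on these two qubits. Then $F_A\psi_{1j}=\psi_{1j}$ and $F_B\psi_{i1}=\psi_{i1}$.

Set $\lambda=(2+\sqrt2)/8$ and $\nu=(1+\sqrt2)/8$. They satisfy
\begin{equation}\label{eq:const}
\frac1{4\lambda}+\frac1{8\nu}=1,\qquad \nu\ge\frac14,\qquad \lambda+\nu=\frac{3+2\sqrt2}{8}.
\end{equation}

\step{Step 1: two distinguishers.} Let $\mu=\nu/(\lambda+\nu)$. A distinguisher on Bob's side prepares a control qubit $\sqrt{1-\mu}\,|0\rangle+\sqrt\mu\,|1\rangle$, spreads it coherently to its agents, and runs the purified $\mathsf B_j$ controlled on its value $j$. This is possible because $\mathsf B_0$ and $\mathsf B_1$ have the same ports towards Alice. Against $\mathsf A_i$, the final vector is
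\[ \sqrt{1-\mu}\,\psi_{i0}\oplus\sqrt\mu\,\psi_{i1}\ \in\ \mathcal A_i\otimes(\mathcal B_0\oplus\mathcal B_1). \]
The distinguisher holds $\mathcal B_0\oplus\mathcal B_1$ and the classical value $a$. Its states for $i=0$ and $i=1$ must be within trace distance $\eB$.

Apply Lemma~\ref{lem:dom} to the components of these two vectors for each value of $a$, and take the direct sum over $a$. The traces of the operators $\Delta$ add up to the trace distance. Writing $\delta=\sqrt{1-\mu}\,\delta_0\oplus\sqrt\mu\,\delta_1$, we obtain maps $K,L$ on Alice's side, with $K$ preserving the value of $a$, such that
\begin{equation}\label{eq:domB}
\psi_{1j}=K\psi_{0j}+L\delta_j,\qquad KK^\dagger+LL^\dagger\le1,\qquad \lambda\|\delta_0\|^2+\nu\|\delta_1\|^2\le(\lambda+\nu)\eB .
\end{equation}
All the reduced operators involved, and hence each $\Delta$, are supported on the sum of $\mathcal B_0$ and the $+1$ eigenspace of $F_B$. Therefore $F_B\delta_1=\delta_1$.

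The same argument with the sides exchanged gives maps $K',L'$ on Bob's side, with $K'$ preserving the value of $(b,z)$, such that
\begin{equation}\label{eq:domA}
\psi_{i1}=K'\psi_{i0}+L'\gamma_i,\qquad K'K'^\dagger+L'L'^\dagger\le1,\qquad \lambda\|\gamma_0\|^2+\nu\|\gamma_1\|^2\le(\lambda+\nu)\eA ,
\end{equation}
and $F_A\gamma_1=\gamma_1$. We expand $\psi_{11}$ with~\eqref{eq:domB} and~\eqref{eq:domA} in both orders, and add the results:
\begin{equation}\label{eq:paths}
2\psi_{11}=2KK'\psi_{00}+KL'\gamma_0+LK'\delta_0+L\delta_1+L'\gamma_1 .
\end{equation}

\step{Step 2: the error in run $11$.} Put $\varphi=\Lambda\psi_{11}$ and write $\langle O\rangle=\langle\varphi,O\varphi\rangle$. Let $X=KK^\dagger$ and $Y=K'K'^\dagger$. These operators have spectra in $[0,1]$, and commute with each other and with $\Lambda$. Let $w$ be the probability that $a'_{b'}\ne a_{b'}$ in run $11$. By ($*$),
\[ \|\varphi\|^2=\tfrac14+\tfrac w2 . \]
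We claim that
\begin{equation}\label{eq:flip}
|\langle F_B(1-X)\rangle|\le w/2,\qquad |\langle F_A(1-Y)\rangle|\le w/2 .
\end{equation}
The operator $\Lambda_B=\Lambda F_B\Lambda F_B$ projects onto the event that $a'_0\ne a_0$ and $a'_1\ne a_1$, which has probability $w/2$. It commutes with $F_B$ and $X$, and $\Lambda F_B\Lambda=\Lambda_BF_B$. Hence
\[ |\langle F_B(1-X)\rangle|=|\langle\Lambda_B\varphi,F_B(1-X)\Lambda_B\varphi\rangle|\le\|\Lambda_B\varphi\|^2=w/2 . \]
Similarly, $\Lambda_A=\Lambda F_A\Lambda F_A$ projects onto the event that $b=b'$ and $z\ne a_{b'}$, which also has probability $w/2$. It commutes with $F_A$ and $Y$, and the second bound follows in the same way.

\step{Step 3: combining the bounds.} We take the inner product of~\eqref{eq:paths} with $\varphi$, and bound each term using $\re\langle u,v\rangle\le\|u\|^2/(4c)+c\|v\|^2$ for a suitable $c>0$:
\begin{align*}
2\re\langle\varphi,KK'\psi_{00}\rangle&\le\langle XY\rangle+\eH,\\
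\re\langle\varphi,KL'\gamma_0\rangle&\le\tfrac1{4\lambda}\langle X(1-Y)\rangle+\lambda\|\gamma_0\|^2,\\
\re\langle\varphi,LK'\delta_0\rangle&\le\tfrac1{4\lambda}\langle(1-X)Y\rangle+\lambda\|\delta_0\|^2,\\
\re\langle\varphi,L\delta_1\rangle&\le\tfrac1{8\nu}\big(\langle1-X\rangle+\tfrac w2\big)+\nu\|\delta_1\|^2,\\
\re\langle\varphi,L'\gamma_1\rangle&\le\tfrac1{8\nu}\big(\langle1-Y\rangle+\tfrac w2\big)+\nu\|\gamma_1\|^2.
\end{align*}
The first line uses $\Lambda KK'=KK'\Lambda$ to replace $\psi_{00}$ by $\Lambda\psi_{00}$. In the fourth line, $L\delta_1$ is fixed by the projector $(1+F_B)/2$, so we may apply that projector to $\varphi$. We then use
\[ \big\|L^\dagger\tfrac{1+F_B}2\varphi\big\|^2\le\tfrac12\langle(1+F_B)(1-X)\rangle \]
and~\eqref{eq:flip}. The fifth line is the same with $F_A$. Summing the five lines gives
\[ 2\|\varphi\|^2\le\langle f(X,Y)\rangle+\eH+(\lambda+\nu)(\eA+\eB)+\frac w{8\nu}, \]
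where
\[ f(x,y)=xy+\frac{x(1-y)+(1-x)y}{4\lambda}+\frac{2-x-y}{8\nu}. \]
The function $f$ is affine in each variable. By~\eqref{eq:const}, $f(1,1)=f(1,0)=f(0,1)=1$ and $f(0,0)\le1$. So $f\le1$ on $[0,1]^2$, and $\langle f(X,Y)\rangle\le\|\varphi\|^2$. We conclude that
\[ \eH+(\lambda+\nu)(\eA+\eB)\ge\frac14+\frac w2-\frac w{8\nu}\ge\frac14 , \]
which is~\eqref{eq:q1}. For equal errors it reads $(14+4\sqrt2)\varepsilon\ge2$.
\end{proof}

The last proof combines the Uhlmann rotation of Lo's attack~\cite{Lo} with the interference step of Deutsch's algorithm~\cite{Deutsch}.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}, inequality~\eqref{eq:q2}, and of Corollary~\ref{cor:xor}]
Purify $\Pi_A$ together with its uniform input, and purify $\Pi_B$. Let $\psi_b\in\mathcal A\otimes\mathcal B$ be the final vector when Bob's input is $b$, and let $\rho_b$ be its reduced state on $\mathcal A$. Let $D$ and $F$ be the trace distance and the fidelity of $\rho_0$ and $\rho_1$.

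\step{Dishonest Alice.} By running the purified protocol, she guesses a uniform $b$ with probability $(1+D)/2\ge1-F/2$. Against $\sigma_AOT_A$ she succeeds with probability $\frac12$. Hence $\eA\ge(1-F)/2$.

\step{Dishonest Bob.} Choose a unitary $U$ on $\mathcal B$ with $\langle\psi_0,U\psi_1\rangle=F$. Define the observables $S_i=(-1)^{a_i}$ on $\mathcal A$ and $Z=(-1)^z$ on $\mathcal B$. Correctness gives $\|S_bZ\psi_b-\psi_b\|\le2\sqrt{\eH}$ for each $b$.

Bob runs the purified protocol with his input controlled by a qubit in the state $|+\rangle$. This produces $\Phi=(|0\rangle\psi_0+|1\rangle\psi_1)/\sqrt2$. He then measures the $\pm1$-valued observable
\[ O=|0\rangle\langle1|\otimes ZUZ+|1\rangle\langle0|\otimes ZU^\dagger Z , \]
and takes the result as his guess for $(-1)^{a_0\oplus a_1}$. The $S_i$ commute with each other and with Bob's operators, so
\[ \langle\Phi,S_0S_1O\,\Phi\rangle=\re\langle S_0Z\psi_0,\,U\,S_1Z\psi_1\rangle\ge F-4\sqrt{\eH}. \]
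His guess is right with probability at least $(1+F)/2-2\sqrt{\eH}$. Against $OT_B\sigma_B$ it is right with probability $\frac12$, because $a_{1-b'}$ is uniform and independent of $a_{b'}$ and of his view. Hence $\eB\ge F/2-2\sqrt{\eH}$.

\medskip
Adding the two bounds gives~\eqref{eq:q2}. For $\eH=0$ it implies $\max\{\eA,\eB\}\ge\frac14$, and $\Pi^{1/2,0}$ has errors $(0,\frac14,\frac14)$.

For a perfectly correct protocol, the same two attacks give $P_A\ge1-F/2$ and $P_B\ge(1+F)/2$, so $P_A+P_B\ge3/2$. Neither attack can be detected. In $\Pi^{t,0}$, Alice learns $b$ exactly in ask mode and Bob learns the parity exactly in tell mode. Thus $P_A=(1+t)/2$ and $P_B=1-t/2$.
\end{proof}

\end{document}
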